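# Two-Variable Definability over Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-variable first-order logic $\mathrm{FO}^2$ over finite trees with the child, descendant, next-sibling, and following-sibling relations. This logic is the navigational core of XPath. We prove that it is decidable whether a regular language of ranked trees is definable in $\mathrm{FO}^2$. A language is definable if and only if its minimal automaton admits no *obstruction*, a finite object whose existence can be tested in doubly exponential time. We also prove decidability for languages of unranked trees that are closed under permuting siblings. For these languages, the sibling order helps $\mathrm{FO}^2$ only to count children up to a threshold.

## 1 Introduction

We ask which regular tree languages can be defined with two variables. Over words, the answer is known in many forms. Thérien and Wilke [11] characterized $\mathrm{FO}^2$ with and without successor, and Etessami, Vardi, and Wilke [6] identified it with unary temporal logic. Diekert and Kufleitner [5] treated finite and infinite words together, and Dartois, Kufleitner, and Lauser [4] gave ranker characterizations in that setting. One mechanism underlies these results: a formula loses track of a position once every letter has occurred often enough on both sides of it.

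Over trees, $\mathrm{FO}^2$ with all four relations has the expressive power of Core XPath [7]. Definability is known to be decidable for several weaker logics:

- with downward moves only [3];
- with ancestor and descendant moves, but without the child relation [2, 8];
- with the child relation alone, even for full first-order logic [1].

The closest result is due to Place and Segoufin [9]. They decide definability in $\mathrm{FO}^2$ over unranked trees when the child relation is omitted, and they leave its addition as an open problem. To our knowledge, this problem was open even for binary trees.

Over words, successor can be handled by passing to an alphabet of local neighborhoods [10]. In a tree, whole subtrees hang off such a neighborhood. A formula can evaluate some of these subtrees and not others, and which ones it can evaluate depends on its depth. An *obstruction* is a self-supporting family of guesses about which subtrees remain unevaluated. Each guess has to be consistent on a long stretch of a path, but overlapping stretches may use different guesses.

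Our main results are the following.

- A regular language of ranked trees is $\mathrm{FO}^2$-definable if and only if it has no obstruction (Theorem 1). This is decidable in doubly exponential time (Corollary 1).
- Definability is decidable for regular languages of unranked trees that are closed under permuting siblings (Corollary 2).
- If such a language is $\mathrm{FO}^2$-definable, then it is definable using only vertical moves and threshold counting of children (Theorem 2).

We do not settle the case where the degree is unbounded and the order of siblings matters.

Three ideas come from earlier work. Lemma 2 is a form of Bojańczyk's antichain composition principle [2]. The use of a path that exhibits every local pattern is modeled on the saturated contexts of [9]. The pumping in Lemma 4 is in the spirit of the delay theorem [10].

## 2 Preliminaries

Trees are ordered and labeled by a finite alphabet $\Gamma$. They are finite unless stated otherwise. Until Section 5, the alphabet is ranked. A *context* $c$ is a tree with one hole, its *spine* is the path from the root to the hole, and $c(t)$ is the result of filling the hole with $t$.

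Fix a regular tree language $L$. Two trees $t,t'$ have the same *state* if $c(t)\in L \Leftrightarrow c(t')\in L$ for all contexts $c$. We write $[t]$ for the state of $t$ and $Q$ for the finite set of states. The state of a node is the state of its subtree. A letter $a$ of rank $n$ induces a map $a\colon Q^n\to Q$, and a context induces a map $Q\to Q$. Maps on $Q$ act on pairs componentwise.

### 2.1 Two-Variable Logic and Types

The logic $\mathrm{FO}^2$ has two variable names, a unary predicate for each letter, and the four relations named in the abstract.

All nodes have the same *$0$-type*. The *$(r+1)$-type* of a node $v$ consists of

- its letter and its child number (which is $0$ for the root);
- the $r$-type of its parent and the list of $r$-types of its children;
- the sets $\mathrm{Up}_r(v)$ and $\mathrm{Down}_r(v)$ of $r$-types of its proper ancestors and its proper descendants.

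The $(r+1)$-type determines the $r$-type. We write $t\equiv_r t'$ if the two roots have the same $r$-type.

Marx and de Rijke [7] proved that $\mathrm{FO}^2$-formulas with one free variable define the same sets of nodes as the modal logic with a modality for each of the four relations and for each converse. Over ranked trees, child numbers are definable, and siblings can be reached through the parent. Hence *$L$ is $\mathrm{FO}^2$-definable if and only if it is a union of $\equiv_r$-classes for some $r$.*

**Lemma 1**

1. *If $t\equiv_r t'$, then $c(t)\equiv_r c(t')$, and each node of $c$ has the same $r$-type in both trees.*
2. *Let $u,u'$ be children, with the same child number, of two nodes with the same $r$-type. If the subtrees at $u,u'$ are $\equiv_r$-equivalent, then $u,u'$ have the same $r$-type. If they are $\equiv_{r+1}$-equivalent, then also $\mathrm{Down}_r(u)=\mathrm{Down}_r(u')$.*
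3. *If $v$ in $t$ and $v'$ in $t'$ have the same $r$-type, then replacing the subtree at $v$ by the subtree at $v'$ preserves the $\equiv_r$-class of $t$.*

*Proof:* Each part follows from an invariant that is immediate by induction on $i\le r$.

For 1, nodes of $c$ have the same $i$-type in both trees, and nodes with equal $i$-types in $t$ and $t'$ have equal $i$-types in $c(t)$ and $c(t')$.

For 2, nodes with equal $i$-types inside the two subtrees have equal $i$-types in the whole trees. The types of their ancestors outside the subtrees are supplied by the common type of the two parents.

For 3, every node of the new tree keeps the $i$-type it had in $t$ or in $t'$. Whatever it sees across the junction is recorded in the common type of $v$ and $v'$. □

**Lemma 2** *Fix a set of $r$-types, and call the topmost nodes with a type in this set* cut nodes. *Let $n\ge 0$.*

1. *The $(r+1+n)$-type of a cut node determines the $\equiv_n$-class of its subtree.*
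2. *Let $t^\flat$ arise from $t$ by replacing the subtree at every cut node by a tree that depends only on its $\equiv_n$-class. Then $t\equiv_{r+1+n+i}t'$ implies $t^\flat\equiv_i t'^\flat$.*

*Proof:* The $(r+1)$-type of a node tells whether it is a cut node and whether it lies below one. By induction on $i$, the $(r+1+i)$-type of a node in the subtree of a cut node therefore determines its $i$-type inside that subtree. This gives 1.

For 2, a second induction on $i$ shows two facts. The $i$-type in $t^\flat$ of a retained node is determined by its $(r+1+n+i)$-type in $t$. The $i$-type of a new node is determined by its address in the replacement and the $(r+1+n+i)$-type of the cut node. □

## 3 Obstructions

### 3.1 Labels and Rules

A *label* is a pair $\ell=(X,Z)$, where $X\subseteq Q$ and $Z$ is a non-empty set of pairs $(s,s')\in X\times Q$ with $s\neq s'$. We write $X(\ell)$ and $Z(\ell)$ for its components. Informally, $X$ lists the possible states of an unevaluated subtree, and $Z$ lists differences at this subtree that can propagate upward.

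Fix a set $\Lambda$ of labels. An *entry* is an element of $\Lambda\cup Q$. For $q\in Q$ we put $X(q)=\{q\}$. Given a letter $a$ and entries $e_1,\dots,e_n$, a *side choice* for position $i$ is a map
$$s\mapsto a(s_1,\dots,s_{i-1},s,s_{i+1},\dots,s_n)\qquad\text{with } s_m\in X(e_m).$$
An expression $\ell\to a(e_1,\dots,e_n)$ with $\ell\in\Lambda$ is a *rule* if at least one $e_i$ is a label and the following hold.

- **(R1)** $X(\ell)\subseteq a(X(e_1),\dots,X(e_n))$.
- **(R2)** If $e_i$ is a label, then each state in $X(e_i)$ is sent into $X(\ell)$ by some side choice for $i$.
- **(R3)** If $e_i$ is a label, then each pair in $Z(e_i)$ is sent into $Z(\ell)$ by some side choice for $i$.

A *run tree* is a finite or infinite tree with an assignment of states that respects the maps $a\colon Q^n\to Q$. A *labeling* of a run tree assigns labels to a non-empty ancestor-closed set of nodes. We require that a node with label $\ell$ has its state in $X(\ell)$ and carries a rule $\ell\to a(e_1,\dots,e_n)$. Here $a$ is its letter, and $e_i$ is the label of its $i$-th child, or the state of this child if it is unlabeled.

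A pair $(q,K)$ with $K\subseteq\Lambda$ is a *signature* if some run tree with root state $q$ has, for every $\ell\in K$, a labeling with root label $\ell$. An entry *fits* $(q,K)$ if it belongs to $K\cup\{q\}$.

For a finite tree $t=a(t_1,\dots,t_n)$, let $K_0(t)=\{\ell\in\Lambda\mid [t]\in X(\ell)\}$. Let $K_{d+1}(t)$ consist of those $\ell\in K_0(t)$ that have a rule $\ell\to a(e_1,\dots,e_n)$ in which each $e_i$ fits $([t_i],K_d(t_i))$.

**Lemma 3** *The signatures are computable. There is a number $d$ such that $([t],K_d(t))$ is a signature for every finite tree $t$.*

*Proof:* Let $S_0$ consist of all $(q,K)$ such that $q\in X(\ell)$ for every $\ell\in K$. Put $(q,K)\in S_0$ into $S_{d+1}$ if there are a letter $a$ and pairs $(q_i,K_i)\in S_d$ such that $q=a(q_1,\dots,q_n)$ and every $\ell\in K$ has a rule with letter $a$ whose entries fit these pairs. The sets $S_d$ decrease, so they stabilize. Every signature belongs to all of them. Conversely, unfolding the stable set yields the required run trees and labelings. Finally, $([t],K_d(t))\in S_d$ by induction on $d$. □

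### 3.2 Walks

A *step* consists of a letter $a$, a position $i$, and a signature for every other position of $a$. Like a context, it induces a map on $Q$. It *relates* $\ell$ to $\ell'$ if there is a rule $\ell\to a(e_1,\dots,e_n)$ with $e_i=\ell'$ whose other entries fit these signatures.

A *walk* $w$ is a sequence of steps, read from top to bottom. It maps a state $s$ at the bottom to a state $w(s)$ at the top. A *track* on a walk of length $n$ is a sequence $\ell_0,\dots,\ell_n$ such that the $i$-th step relates $\ell_{i-1}$ to $\ell_i$.

Let $p,p'$ be two states or two pairs of states. A *$k$-walk from $(\ell,p)$ to $(\ell',p')$* is a walk $w$ of length at least $k$ such that

- $w(p')=p$;
- every factor of length $k$ has a track;
- the first such factor has a track starting with $\ell$, and the last has a track ending with $\ell'$.

If two $k$-walks have matching endpoints, then their concatenation is a $k$-walk. The same is true if they are joined by a walk that has a track between the two labels and maps the states accordingly. We write $(\ell,p)\leadsto(\ell',p')$ if a $k$-walk from $(\ell,p)$ to $(\ell',p')$ exists for every $k$.

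A non-empty set $\Lambda$ of labels is an *obstruction* if the following hold.

- **(O1)** $(\ell,s)\leadsto(\ell',s')$ for all $\ell,\ell'\in\Lambda$, $s\in X(\ell)$, and $s'\in X(\ell')$.
- **(O2)** $(\ell,p)\leadsto(\ell',p')$ for all $\ell,\ell'\in\Lambda$, $p\in Z(\ell)$, and $p'\in Z(\ell')$.
- **(O3)** $(\ell,p)\leadsto(\ell',p')$ for some $\ell,\ell'\in\Lambda$, $p\in Z(\ell)$, and $p'\in X(\ell')\times X(\ell')$.

**Example 1** Let $L$ be the set of true formulas over $\wedge,\vee,0,1$, and let $\ell=(\{0,1\},\{(0,1)\})$. Both $\ell\to\wedge(\ell,\ell)$ and $\ell\to\vee(\ell,\ell)$ are rules. Every walk using the signatures $(0,\{\ell\})$ and $(1,\{\ell\})$ has a track. These walks induce the identity and both constant maps. Hence $\{\ell\}$ is an obstruction. ◊

**Example 2** View words over $\{a,b,c,d\}$ as unary trees, and let $L$ forbid the factors in $ac^*b$. There are three states: a rejecting sink $0$, a state $\beta$ for the other words with a prefix in $c^*b$, and a state $\nu$ for the rest. For non-empty $X\subseteq\{\beta,\nu\}$ let $\ell_X=(X,X\times\{0\})$. We have the rules
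$$\ell_X\to c(\ell_X),\quad \ell_{\{\beta\}}\to b(\ell_X),\quad \ell_{\{\nu\}}\to d(\ell_X),\quad \ell_{\{\nu\}}\to a(\ell_{\{\nu\}}).$$
The walks $c^kbc^k$ and $c^kdc^k$ give (O1) and (O2). The walk $c^kac^k$ maps $(\nu,\beta)$ to $(\nu,0)$ and gives (O3). No track on this whole walk ends with $\ell_{\{\beta,\nu\}}$, although a track on its last $k$ steps does. ◊

**Lemma 4** *Given a deterministic bottom-up automaton for $L$, the existence of an obstruction can be decided in doubly exponential time.*

*Proof:* Minimize the automaton and fix $\Lambda$. The *value* of a walk consists of its map on $Q$ and the relation formed by the first and last labels of its tracks. The values form a finite monoid $M$. Let $M_\infty$ be the set of values of walks of length at least $|M|$. Such a walk has two prefixes with the same value, so every element of $M_\infty$ is the value of arbitrarily long walks.

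We claim that $(\ell,p)\leadsto(\ell',p')$ if and only if there are $m_1,\dots,m_n\in M_\infty$ such that

- the relation of each $m_im_{i+1}$ is non-empty;
- $\ell$ is in the domain of the relation of $m_1$, and $\ell'$ is in the range of that of $m_n$;
- $m_1\cdots m_n$ maps $p'$ to $p$.

Given such values, represent each of them by a walk of length at least $k$ to obtain a $k$-walk. Conversely, cut a $4|M|$-walk into blocks of lengths between $|M|$ and $2|M|$ and take their values.

Thus $\leadsto$ is a reachability problem on $M\times Q^2$. There are exponentially many labels. The numbers of sets $\Lambda$, signatures, steps, and values are all at most doubly exponential. □

## 4 Ranked Trees

In this section we show that obstructions are the only reason for non-definability.

**Theorem 1** *For a regular language $L$ of ranked trees, the following are equivalent:*

1. *$L$ is definable in $\mathrm{FO}^2$.*
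2. *For some $r$, any two $\equiv_r$-equivalent trees have the same state.*
3. *$L$ has no obstruction.*

### 4.1 From an Obstruction to Indistinguishable Trees

**Proposition 1** *If $L$ has an obstruction, then for every $j\ge1$ there are $\equiv_j$-equivalent trees with different states.*

Fix an obstruction $\Lambda$, a label $\ell_0\in\Lambda$, and a pair $(h,h')\in Z(\ell_0)$. Let $k=2j$. By (O1), every label has a rule. We construct an infinite run tree $T$ and then study its finite approximations.

**Patterns.** Start with a label, apply rules indefinitely, and replace each state entry by a finite tree with that state. The result, together with a labeled node at depth $i$ called the *center*, is a *pattern of radius $i$*.

Two patterns of radius $i$ are *alike* if their centers have the same address and the following holds at all labeled nodes at distance less than $i$ from the center: the rules agree, and the attached finite trees are $\equiv_j$-equivalent. For each $i$ there are finitely many classes. We fix a representative of each class for $1\le i\le j$.

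In each representative, choose a labeled node $z$ that lies $i$ levels below the center. We turn the path from the root to $z$ into a walk with a track in two ways.

- Choose a pair in the $Z$-component of the label of $z$, and propagate it to the root by (R3).
- For each state in the $X$-component of the label of the center, propagate it upward by (R2) and downward by (R1).

In both cases, (R1) extends the side states to labeled run trees, which supply the signatures. By (O2), we can join all walks of the first kind into a $k$-walk $w_Z$ from $(\ell_0,(h,h'))$ to itself. By (O1), we can join all walks of the second kind into a $k$-walk $w_X$ from $(\ell_0,h)$ to itself.

For every $\ell$ and $s\in X(\ell)$, fix a $k$-walk from $(\ell,s)$ to $(\ell_0,h)$, called its *return walk*. By (O2) and (O3), there is a $k$-walk $w_1$ from $(\ell_0,(h,h'))$ to some $(\ell_1,(s_1,s_1'))$ with $s_1,s_1'\in X(\ell_1)$. Let $w_2$ be the return walk of $(\ell_1,s_1)$, and put
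$$W=w_Z^{\,j+1}\,w_1\,w_2\,w_X.$$
This is a $k$-walk from $(\ell_0,h)$ to itself.

**Gadgets.** A *bush* for a signature $(q,K)$ is a run tree witnessing it, together with one labeling $\lambda_\ell$ for each $\ell\in K$. Fix a standard bush for every signature, and take it to be finite if $K=\emptyset$. Side positions that come from a pattern use the bush given by that pattern. All other side positions of $W$ and of the return walks use standard bushes.

We turn each of these finitely many bushes into a *gadget*. If $K=\emptyset$, the gadget is the finite tree itself. Otherwise, choose for each $\ell\in K$ an infinite branch labeled by $\lambda_\ell$. Choose $D\ge2j$ so large that distinct chosen branches already differ at depth $D-j$. If the bush comes from a pattern, also require that the finite trees relevant to being alike end above depth $D$.

Keep the nodes of depth less than $D$, and replace the subtree at each node $y$ of depth $D$ as follows. Let $s$ be the state of $y$.

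- If $y$ lies on a chosen branch, call it an *exit*. Pick one $\ell$ whose branch contains $y$, called the *owner* of $y$. Insert the return walk of $(\lambda_\ell(y),s)$, followed by $T$.
- Otherwise, insert the gadget of the standard bush for $(s,K')$, where $K'$ is the set of those $\lambda_\ell(y)$ that are defined.

The tree $T$ is $W$ followed by $T$. In all walks, each side position receives the gadget of its bush. These recursive definitions describe a run tree with root state $h$ and finitely many distinct subtrees.

A node of $T$ is *main* if it lies on the spine of a copy of $W$ or of a return walk, or if it lies on a chosen branch at depth at least $j$ in its gadget. From every main node, a downward path of main nodes leads to a copy of $T$.

**Charts.** Suppose that the root of a gadget has received a label $\ell\in K$. To *propagate* it, we label the gadget by $\lambda_\ell$ and continue in the same way in the gadgets inserted at depth $D$. We stop at exits, and call the labeled exits *ends*.

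A *chart* is a partial assignment of labels to $T$ of one of two kinds.

- Label a stretch of consecutive steps by a track, choose rules witnessing the track, and propagate their side labels. The last node of the stretch is also an end.
- Take an exit $y$ and propagate its owner from the root of the gadget. At $y$, do not stop, but continue as in the first kind along the initial track of length $k$ of the return walk.

Every labeled node of a chart, other than an end, carries a rule. The *margin* of a labeled node is its least distance to an end or to the topmost node of the chart.

**Lemma 5**

1. *Every main node at depth at least $j$ in $T$ has margin at least $j$ in some chart.*
2. *If $v$ has margin at least $i$ in a chart, where $i\le j$, then so do all nodes on some downward path from $v$ to a main node.*

*Proof:* For a main node on the branch to an exit $y$, or at most $j$ steps along the return walk after $y$, use the chart of $y$. The other exits are at distance at least $j$ by the choice of $D$. Every other main node of depth at least $j$ is in the middle of a stretch of $k$ steps, and this stretch has a track. In both cases, the remaining ends lie at least $2j$ levels inside other gadgets. This proves 1.

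For 2, let $v$ be a node that is not main. Then it lies in a gadget labeled by some $\lambda_\ell$. Descend through labeled nodes until the depth in the gadget is at least $j$. If we are on a chosen branch, we have reached a main node. Otherwise, continue to depth $D$. We arrive at the root of another gadget, with some label $\ell'$, and follow the branch chosen for $\ell'$ for $j$ steps.

Along this path, the distances to the top of the chart and to the ends not below $v$ increase. An end below $v$ lies at or below an exit of the first gadget, or at least $2j$ levels inside a later gadget. In either case it has distance at least $j$ from the path. □

**Finite approximations.** Let $t_n$ arise from $T$ by replacing each subtree at depth $n$ by a fixed finite tree with the same state. Apply the same operation to each of the finitely many subtrees of $T$. By Lemma 1(1), the tuple of resulting $\equiv_j$-classes for $n$ determines the tuple for $n+1$. It is therefore eventually periodic, say with period $P$.

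Let $n$ tend to infinity through multiples of $P$. For each node $v$ of $T$, the $\equiv_j$-class of its subtree in $t_n$ becomes constant. This class depends only on the subtree of $T$ at $v$ and on the depth of $v$ modulo $P$. By Lemma 1(1), the $j$-type of $v$ also becomes constant. From now on, classes and types in $T$ mean these eventual values. In particular, a node with margin at least $i$ in a chart is the center of a pattern of radius $i$, unique up to being alike.

Let $b_i$ be the node reached from the root by $w_Z^{\,i+1}$. Call $v$ *$i$-good* if it is $b_i$ or lies below $b_i$, and every node from $b_0$ to $v$ has margin at least $i$ in some chart.

**Lemma 6** *Let $i\le j$. Two $i$-good nodes with alike patterns of radius $i$ have the same $i$-type.*

*Proof:* The case $i=0$ is trivial. Assume the claim for $i<j$, and let $v,v'$ be $(i+1)$-good with alike patterns of radius $i+1$. They have the same letter and child number. By induction they have the same $i$-type, and so do their parents and their corresponding labeled children. Lemma 1(2) gives the same conclusion for the unlabeled children. It remains to show that $\mathrm{Up}_i(v)$ and $\mathrm{Down}_i(v)$ do not depend on $v$. Put $b=b_{i+1}$.

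An ancestor of $v$ at or below $b$ is $i$-good. The copy of $w_Z$ between $b_i$ and $b$ contains an $i$-good node with an alike pattern of radius $i$. By induction, the two have the same $i$-type. Hence $\mathrm{Up}_i(v)=\mathrm{Up}_i(b)$.

By Lemma 5, the path from the root to $v$ extends to the root of a copy of $T$, with margin at least $i+1$ from $b_0$ on. Repeat this path $P$ times and then follow $w_Z^{\,i+2}$, reaching a node $b'$. Copies of charts are charts, and each repetition begins with main nodes, so $b'$ is $(i+1)$-good.

The nodes $b$ and $b'$ occupy the same position in two copies of $T$ whose depths are multiples of $P$. Their subtrees are therefore $\equiv_j$-equivalent, and their parents have alike patterns of radius $i$. Induction and Lemma 1(2) give $\mathrm{Down}_i(b')=\mathrm{Down}_i(b)$. Since $v$ lies between $b$ and $b'$, we get $\mathrm{Down}_i(v)=\mathrm{Down}_i(b)$. □

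*Proof (Proposition 1):* Let $u$ be the node reached from the root by $w_Z^{\,j+1}w_1$. It is $j$-good and has state $s_1$. The last track of $w_1$ and the first track of $w_2$ give it a pattern of radius $j$ with center label $\ell_1$. By construction, $w_X$ contains a $j$-good node $u'$ with an alike pattern and with state $s_1'$.

By Lemma 6, the nodes $u$ and $u'$ have the same $j$-type in a suitable $t_n$. Replace the subtree at $u$ by the subtree at $u'$. By Lemma 1(3), the result is $\equiv_j$-equivalent to $t_n$. Its state is $h'$, whereas $[t_n]=h$. □

### 4.2 From Indistinguishable Trees to an Obstruction

**Proposition 2** *If for every $r$ there are $\equiv_r$-equivalent trees with different states, then $L$ has an obstruction.*

Assume the hypothesis. We color the trees more and more finely, fixing the states of as many subtrees as possible, and read off the labels in the limit.

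**Grammars.** A *grammar* $G$ consists of a finite ranked alphabet of *colors*, a rank-preserving map from colors to $\Gamma$, and a set of productions $\gamma(\gamma_1,\dots,\gamma_n)$. A *$G$-tree* is a tree of colors in which each node forms a production with its children. Its state is that of the underlying tree, but its types refer to the colors. A *$G$-context* is defined likewise, with a colored hole. Subtrees with the same root color can be exchanged.

Each color is either *live* or *frozen*. We require that children of frozen nodes are frozen, and that $G$-trees with the same frozen root color have the same state.

A grammar $G'$ *refines* $G$ if it comes with a map to the colors of $G$ that preserves letters, productions, and liveness. Through this map, we regard $G'$-trees as $G$-trees. A grammar $G$ is *bad* if for every $r$ there are $\equiv_r$-equivalent $G$-trees with different states.

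A refinement of $G$ is *informative* if the new color of a node determines

- the $G$-colors of its children;
- the set of $G$-colors of its proper descendants;
- unless the node is the root, its child number and the $G$-color of its parent.

Every bad grammar has a bad informative refinement. To obtain one, add these data to the colors and let the productions check them. The data are determined by $2$-types, so badness is preserved.

Let $G_0$ have the colors $\Gamma$, all live, and all productions. It is bad. Among the bad informative refinements of $G_m$, choose $G_{m+1}$ such that the image $C_m$ of its live colors in $G_m$ is minimal. Then the live colors of *every* bad refinement of $G_{m+1}$ map onto $C_m$. In particular, $C_{m+1}$ maps onto $C_m$.

A context *covers $C_m$ $n$ times* if its spine splits into $n$ segments, each containing all colors of $C_m$.

**Lemma 7** *For all $m,n$ there are $G_{m+1}$-trees $c(t)$ and $c(t')$ with different states such that $c$ covers $C_m$ $n$ times.*

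*Proof:* We work in $G_{m+1}$. For a color $\gamma$ and a map $f\colon Q\to Q$, call $(\gamma,f)$ *critical* if for every $r$ there are $t\equiv_r t'$ with root color $\gamma$ and $f([t])\ne f([t'])$. Some pair $(\gamma,\mathrm{id})$ is critical.

Let $(\gamma,f)$ be critical and $\delta\in C_m$. We claim that $(\gamma',f\circ c)$ is critical for some context $c$ with root color $\gamma$ whose hole color $\gamma'$ maps to $\delta$.

Suppose not. There are only finitely many pairs $(\gamma',f\circ c)$. Hence, for some $r\ge1$, exchanging $\equiv_r$-equivalent trees in the hole of such a context never changes the value under $f$. Given a tree $t$ with root color $\gamma$, cut at the topmost nodes whose color maps to $\delta$. Replace their subtrees, one at a time, by fixed representatives of their $\equiv_r$-classes. This preserves $f([t])$. Mark all nodes of the inserted representatives with their states, and call the result $t^\flat$.

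The trees $t^\flat$ belong to the following refinement of $G_{m+1}$. We add the marked colors as frozen colors, require that children of marked nodes are marked and that marks are correct, and delete the unmarked colors that map to $\delta$. By Lemma 2(2), this refinement is bad. No live color maps to $\delta$, which contradicts the minimality of $C_m$. This proves the claim.

Criticality also passes through some context whose hole is a child of the root. Indeed, by Lemma 2(1), trees that are equivalent to a high degree have corresponding root subtrees that are equivalent to a high degree. Exchange these one at a time. One exchange changes the value under $f$, and there are finitely many pairs $(\gamma',f\circ c)$.

Alternating these two operations proves the lemma. □

By Lemma 7 for $m+1$, every color in $C_{m+1}$ occurs above all colors of $C_m$. Since $G_{m+1}$ is informative, we obtain:

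**(A)** *In a $G_{m+1}$-tree with root color in $C_{m+1}$, all colors of $C_m$ occur below the root.*

**Limits.** Let $C$ be the inverse limit of the finite sets $C_m$. It is compact and projects onto every $C_m$.

Consider nodes $v_m$ of $G_m$-trees, where $m$ ranges over an infinite set. They *converge* to a sequence $\tau=(\tau_i)$ if, for each $i$, the $G_i$-color of $v_m$ is $\tau_i$ for almost all $m$. Every sequence of live nodes has a subsequence converging to an element of $C$.

If nodes converge to $\tau\in C$, then their $i$-th children converge to a sequence $\tau i$ that depends only on $\tau$. If $\tau i\notin C$, then its colors are eventually frozen, and so it determines a state. Conversely, non-root nodes converging to $\tau i$ are eventually $i$-th children, and their parents converge to $\tau$.

A *configuration* is a pair $\alpha=(\tau,s)\in C\times Q$ such that, for every $m$, the pair $\alpha_m=(\tau_m,s)$ gives the root color and the state of some $G_m$-tree. Say that $\alpha$ *reaches* $\beta$ if, for every $m$, some $G_m$-tree with $\alpha_m$ at the root has $\beta_m$ at a proper descendant. This relation is closed, and it is transitive because subtrees can be exchanged. By (A), every configuration reaches some configuration $(\tau,s)$ for each $\tau\in C$.

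By compactness and Zorn's lemma, there is a minimal non-empty closed set $\Omega$ of configurations that contains everything its elements reach. By minimality, every $\alpha\in\Omega$ reaches exactly the elements of $\Omega$. We define the non-empty sets
$$X(\tau)=\{s\mid(\tau,s)\in\Omega\}.$$

A node of a $G_m$-tree is *low* if its color and state occur together in a $G_m$-tree with $\alpha_m$ at the root, for some $\alpha\in\Omega$. A tree is low if its root is low. Descendants of low nodes are low. Since the elements of $\Omega$ reach each other, one fixed $\alpha$ serves for all low nodes, and the occurrence can be taken below the root. This gives:

**(B)** *If low nodes with state $s$ converge to $\tau\in C$, then $s\in X(\tau)$.*

**Lemma 8** *For all $m,n$ there are $G_m$-trees $c(t)$ and $c(t')$ with different states such that $c$ covers $C_m$ $n$ times and both $c(t)$ and $t'$ are low.*

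*Proof:* If all $G_{m+2}$-trees with root color in $C_{m+2}$ are low as $G_m$-trees, then Lemma 7 for $m+2$ suffices.

Otherwise, let $t_1$ be such a tree that is not low. Since all sets $X(\tau)$ are non-empty, there is a low $G_{m+2}$-tree $t_0$ with the same root color. The two trees contain the same $G_{m+1}$-colors, and hence the same $G_m$-productions.

We now work in $G_m$ and transform $t_0$ into $t_1$ from the top down. At each node, replace the current subtree by a subtree of $t_0$ that starts with the required production. At some point a low tree $c'(t)$ turns into a tree $c'(t')$ that is not low. The tree $t'$ is low because it is a subtree of $t_0$.

Since the elements of $\Omega$ reach each other, there is a context $c''$ that covers $C_m$ $n$ times and for which $c''(c'(t))$ is low. The tree $c''(c'(t'))$ has the same root color. It is not low, because one of its subtrees is not. Hence its state is different. □

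**The labels.** For each $m$, apply Lemma 8 with large $n$. Each spine node has a color and a pair of distinct states, one in $c(t)$ and one in $c(t')$. In particular, it is live. By the pigeonhole principle, $c=c_1c_2c_3$, where $c_2$ covers $C_m$ and has the same color and pair at both ends.

The spine nodes of the copies of $c_2$ in the trees $c_2^{\,i}c_3(t)$ are called *loop nodes*. They are live and low. Let $\Pi_m$ be the set of their combinations of color and pair.

Restrict $m$ to an infinite set on which, for every $i$, the projection of $\Pi_m$ to $G_i$ is eventually equal to some set $\Pi^i$. Put
$$Z(\tau)=\{p\mid(\tau_i,p)\in\Pi^i\text{ for all }i\}.$$
Thus $p\in Z(\tau)$ if and only if loop nodes with pair $p$ converge to $\tau$. In that case, such nodes can be chosen for almost all of the retained $m$. The set $Z(\tau)$ is a decreasing intersection of non-empty finite sets, so it is non-empty. By (B), the pair $\ell(\tau)=(X(\tau),Z(\tau))$ is a label. Let $\Lambda=\{\ell(\tau)\mid\tau\in C\}$.

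**Lemma 9** *Let $\tau\in C$ have letter $a$. Let $e_i=\ell(\tau i)$ if $\tau i\in C$, and let $e_i$ be the state of $\tau i$ otherwise. Then $\ell(\tau)\to a(e_1,\dots,e_n)$ is a rule.*

*Proof:* By (B), if low nodes converge to $\tau$, then the states of their $i$-th children eventually lie in $X(e_i)$. Applying this to trees with $(\tau_m,s)$ at the root proves (R1).

Some loop nodes converge to $\tau$, and each of them has a live child. Hence some $e_i$ is a label.

Let $s\in X(\tau i)$. As $(\tau i,s)$ is reached from $\Omega$, there are nodes with state $s$ and with low parents that converge to $\tau i$. The parents converge to $\tau$, so their states eventually lie in $X(\tau)$. The siblings provide the side choice for (R2).

For (R3), argue in the same way with loop nodes whose parents are loop nodes. □

**Lemma 10** *Let $\pi_m$ be downward paths of live low nodes in $G_m$-trees, with lengths tending to infinity. Suppose that their first nodes converge to $\tau$, their last nodes converge to $\tau'$, and the contexts along them map $p'$ to $p$. Then $(\ell(\tau),p)\leadsto(\ell(\tau'),p')$.*

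*Proof:* Take $d$ from Lemma 3. Replacing each side tree $t$ of $\pi_m$ by the signature $([t],K_d(t))$ yields a walk that maps $p'$ to $p$.

If low nodes converge to $\sigma\in C$, then $\ell(\sigma)$ eventually belongs to $K_d$ of their subtrees. This follows from (B) and Lemma 9 by induction on $d$. Consequently, if consecutive nodes of $\pi_m$ converge to $\sigma$ and $\sigma'$, then the step between them eventually relates $\ell(\sigma)$ to $\ell(\sigma')$.

Fix $k$, and suppose that infinitely many of the walks have a factor of length $k$ violating the definition of a $k$-walk. Pass to a subsequence on which all $k+1$ nodes of this factor converge. The labels of their limits eventually form a track. It starts with $\ell(\tau)$ if the factor is the first one, and ends with $\ell(\tau')$ if it is the last one. This is a contradiction. □

*Proof (Proposition 2):* We apply Lemma 10 three times.

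For (O1), use paths witnessing that one element of $\Omega$ reaches another. They can be made long because every element of $\Omega$ reaches itself. They are live because their last nodes are live.

For (O2), use paths between loop nodes that pass through at least $m$ copies of $c_2$.

For (O3), use the spines of $c_2^{\,m}c_3$. Pass to a subsequence on which both endpoints converge and their pairs are constant. The upper pair lies in $Z(\tau)$. The lower pair is $([t],[t'])$, and it lies in $X(\tau')\times X(\tau')$ by (B), since $t$ and $t'$ are low. □

*Proof (Theorem 1):* "1 ⇒ 2": If $L$ is a union of $\equiv_r$-classes, then $\equiv_r$-equivalent trees have the same state by Lemma 1(1). "2 ⇒ 1": Section 2.1. "2 ⇒ 3": Proposition 1. "3 ⇒ 2": Proposition 2. □

Together with Lemma 4, this gives our main decidability result.

**Corollary 1** *Given a deterministic bottom-up automaton over a ranked alphabet, one can decide in doubly exponential time whether its language is definable in $\mathrm{FO}^2$.*

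## 5 Unranked Trees

Let $L$ now be a regular language of unranked trees that is closed under permuting siblings. States are defined as before. We say that $L$ has *threshold* $\theta\ge1$ if the state of a node depends only on its letter and on the number of its children in each state, counted up to $\theta$. A threshold exists if and only if the commutative regular languages $\{w\in Q^*\mid a(w)=q\}$ are aperiodic. This is decidable, and a threshold can then be computed.

Let $\kappa=2^{|Q|+|Q|^2}$, which bounds the number of labels, and put
$$B=\theta|Q|+1,\qquad B'=B(\kappa+|Q|),\qquad N=1+B'|Q|2^{\kappa}.$$
Let $L_N$ be the set of trees of $L$ with degree at most $N$. We regard it as a ranked language by adding to each letter the number of children. Deleting surplus subtrees reduces every tree and every context to degree at most $B$. Hence $L_N$ has the same states as $L$.

**Theorem 2** *For a regular language $L$ of unranked trees that is closed under permuting siblings, the following are equivalent:*

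1. *$L$ is definable in $\mathrm{FO}^2$.*
2. *$L$ has a threshold, and $L_N$ is definable in $\mathrm{FO}^2$.*
3. *$L$ is definable in the modal logic with the modalities "the parent", "some ancestor", "some descendant", and "at least $n$ children" for $n\ge1$.*

**Lemma 11** *If $L$ has threshold $\theta$ and assertion 3 fails, then $L_N$ has an obstruction.*

*Proof:* We follow Section 4.2 with unordered trees. An $(r+1)$-type now records whether the node is the root, in place of its child number. In place of the list of children, it records the number of children of each $r$-type, counted up to $r+1$. These types are definable in the logic of assertion 3, so $G_0$ is bad. The proof of Lemma 2 is unchanged.

*Grammars.* A production now consists of a color and a multiset of colors. We require that each grammar has a number $\mu$ such that being a production depends only on the multiplicities up to $\mu$. An informative refinement records the number of children of each old color up to $\max(\mu,B)$, the old colors below the node, and the old color of the parent.

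The grammar constructed in Lemma 7 satisfies this requirement, because marks can be checked by counting up to $\theta$. For passing criticality to a child, replace the root subtrees one at a time by representatives of their $\equiv_r$-classes. The resulting state is determined by a sufficiently high type of the root. So for a critical pair, some single replacement changes the value under $f$. Thus Lemma 7 and (A) hold.

In Lemma 8, the trees $t_0$ and $t_1$ have the same productions with multiplicities counted up to $\max(\mu,B)$. In both trees, raise all multiplicities that reach this bound to one common value. Do so by duplicating a child whose state occurs at least $\theta$ times among the children of that color. No state changes, and the padded trees have exactly the same productions. Hence Lemma 8 holds. We define $C$, $\Omega$, $\ell(\tau)$, and $\Lambda$ as before, and (B) holds.

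*Children in the limit.* A *child* of $\tau\in C$ is a compatible sequence of colors $\sigma$ such that each $\tau_{m+1}$ records a child of color $\sigma_m$. The *weight* of $\sigma$ is the eventual value of the recorded number of such children, counted up to $B$. Its *entry* is $\ell(\sigma)$ if $\sigma\in C$, and its state otherwise.

The weight of an entry is the total weight of the children with this entry, again counted up to $B$. A *$\tau$-list* is a list of entries whose multiplicities, counted up to $B$, are these weights. Define $K_d$ as before, using in place of the rules all expressions $\ell(\tau)\to a(e_1,\dots,e_n)$ in which $a$ is the letter of $\tau$ and the entries form a $\tau$-list. We claim the following for every $d$.

**(C)** *Let low nodes $v_m$ converge to $\tau$. For large $m$, the subtrees $t$ at the children of $v_m$ can be assigned entries that fit $([t],K_d(t))$ and form a $\tau$-list. One prescribed convergent sequence of children can be assigned the entry of its limit.*

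Along any convergent sequence of children, the entry of the limit eventually fits. For $d=0$ this follows from (B), and for $d>0$ from (C) for $d-1$.

For each entry, choose as many disjoint sequences of children as its weight, converging to children of $\tau$ with this entry. Include the prescribed sequence. If an entry has weight less than $B$, then the recorded numbers are exact, so no subsequence of unchosen children converges to a child with this entry. By compactness, for large $m$ every unchosen child is therefore fitted by an entry of weight $B$. This proves (C).

*Rules.* Every $\tau$-list of length at most $N$ gives a rule. To see this, take the convergent sequences from the proof of Lemma 9 and apply (C) with $d=0$. For (R2) and (R3), prescribe the distinguished child and set it aside.

For each entry, the remaining children and the remaining positions of the given list are either equally many, or both number at least $\theta|Q|$. In the first case, copy the states of the children. In the second case, copy each state up to $\theta$ times, and fill the other positions with a state that occurs at least $\theta$ times. This choice has the same effect on the parent as the actual children, which verifies (R1)–(R3).

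*Signatures and walks.* Group the subtrees $t$ at the children of a node according to $([t],K_d(t))$, and keep at most $B'$ subtrees in each group. For a step, do this with the side trees only. The degree is now at most $N$, and the effect on states is unchanged.

Every assignment of a $\tau$-list survives this reduction. In a group that has been shortened, keep each entry up to $B$ times, and fill the other positions with an entry that occurred more than $B$ times in this group. By induction, $([t],K_d(t))$ therefore belongs to the set $S_d$ of Lemma 3 for $L_N$.

Finally, consider consecutive path nodes that converge to $\sigma$ and $\sigma'$. By (C), the reduced step between them eventually relates $\ell(\sigma)$ to $\ell(\sigma')$. The proofs of Lemma 10 and Proposition 2 now show that $\Lambda$ is an obstruction for $L_N$. □

*Proof (Theorem 2):* "1 ⇒ 2": For large $n$, a first-order sentence cannot distinguish $n$ consecutive copies of a subtree from $n+1$ copies. Since $L$ is closed under permuting siblings, it has a threshold. A sentence for $L$ also yields one for $L_N$.

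"2 ⇒ 3": Theorem 1 and Lemma 11.

"3 ⇒ 1": The modality "at least $n$ children" is expressed by one move to a child and $n-1$ moves to a following sibling. All moves can be written with two variables. □

**Corollary 2** *It is decidable whether a regular language of unranked trees that is closed under permuting siblings is definable in $\mathrm{FO}^2$.*

## 6 Conclusion

We have given an effective characterization of two-variable logic with both the child and the descendant relation for two classes of tree languages. By [7], the results apply equally to Core XPath.

| Languages | Criterion for $\mathrm{FO}^2$-definability | |
|---|---|---|
| Ranked trees | No obstruction | Thm. 1 |
| Unranked trees, closed under permuting siblings | A threshold exists, and $L_N$ has no obstruction | Thm. 2 |

### Open Problems

The main remaining case is that of arbitrary languages of unranked ordered trees. Our reduction to bounded degree treats siblings as a multiset, and it does not preserve what the following-sibling relation can detect.

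We do not know whether the bound in Corollary 1 is optimal. It is also natural to ask for an extension to infinite trees, parallel to the results of [4, 5] on infinite words. The proof of Lemma 7 replaces subtrees one at a time, so infinite antichains would need a further argument.
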